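# Global Tracking for Flexible-Joint Robots from Link Positions Alone by Deadzone-Adapted Disturbance Suppression

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the global tracking problem for flexible-joint robots when only the link positions are measured. The results cover Euler–Lagrange systems driven through an unmeasured, minimum-phase linear actuator of any known relative degree. The feedback is based on Deadzone-Adapted Disturbance Suppression (DADS) and contains no plant parameters. With zero deadzone and the usual precomputed feedforward input, it achieves global asymptotic tracking with all signals bounded. Without feedforward, and under bounded disturbances of unknown size, it keeps the error in a prescribed funnel. A zero deadzone then still gives convergence of the position and velocity errors to zero. A positive deadzone keeps all signals bounded, under one design inequality that involves neither the initial state nor the disturbances. An example shows that this inequality cannot be removed.

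## 1. Introduction

The state of a robot with elastic transmissions consists of the positions and velocities of the links and of the motors [24]. The task is specified in terms of the link positions. Whether these alone suffice for global tracking is a classical question, and two features make it hard. First, the Coriolis forces are quadratic in the unmeasured velocities, and superlinear terms in unmeasured variables can rule out global output feedback [18]. Second, sensors and actuators are not collocated, so the map from motor torque to link velocity is not passive.

For rigid robots, global tracking by position feedback was obtained with a known model in [15, 21], with unknown parameters in [25], and in the sense of ultimate boundedness in [5]. The recent prescribed performance designs [7, 20] also concern fully actuated systems, and their tuning relies on bounds for the plant. For flexible joints, the global tracking controllers in [6, 15, 16] use a model and feed back motor variables. With link positions alone, set-point regulation is global [1], while the model-based tracking result of Nicosia and Tomei [19] is semiglobal. Derivative-free funnel control does not close this gap. The class treated in [4], which [22] extends to arbitrary relative degree, has a constant input gain matrix and nonlinear terms that are bounded whenever the output is bounded. A multi-link robot has neither property. To our knowledge, global tracking from link positions alone has remained open for general inertia matrices, even with a known model.

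Our starting point is the partial-state DADS scheme of Karafyllis, Aslanidis and Krstic [11] (see also [12, 13], and [8] for deadzones in high-gain adaptation). It establishes a Lyapunov inequality in which all uncertainty, including the effect of unmeasured dynamics, is divided by one dynamic gain. The gain increases only while a measured quantity lies outside a deadzone. In [11] the whole strict-feedback chain is measured, and the unmeasured subsystem is driven by measured variables whose effect the feedback can dominate.

In the present problem the unmeasured actuator error is driven by the square of an unmeasured velocity. We show that the update law itself can dominate this term, and we obtain:

* global asymptotic tracking with bounded signals when the feedforward input is known (Theorem 2);
* global tracking with a prescribed transient when the plant and the disturbances are unknown (Theorem 1);
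* global set-point regulation with no model information (Corollary 1).

Several ingredients are borrowed. These are the velocity filter [3] with a state confined to a cube [25], the combined error of [23], funnel barriers [9], the input filter [10, 17] and the barrier cascade [2]. The new steps are Lemma 2, where the gain outgrows the actuator error, and Lemma 3, where a saturated velocity is used to prove boundedness at a gain that may be too low for a Lyapunov argument.

Section 2 presents the controller and the results for unknown plants. Section 3 treats exact tracking. Section 4 contains two examples, Section 5 the proofs, and Section 6 some concluding remarks.

**Notation.**

* $\mathbb R_+=[0,+\infty)$ and $s^+=\max(s,0)$. The Euclidean and induced norms are denoted by $|\cdot|$, the maximum norm by $|\cdot|_\infty$, and the inner product by a dot.
* $W^{j,\infty}$ is the space of functions on $\mathbb R_+$ whose weak derivatives of order $0,\dots,j$ are essentially bounded.
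* For $x\in(-1,1)^n$, $\varphi(x)$ is the vector with components $x_j/(1-x_j^2)$. It satisfies

$$|x|^2\le x\cdot\varphi(x)\le|\varphi(x)|^2,\qquad |\varphi(x)|\le\sqrt n+x\cdot\varphi(x). \tag{1.1}$$

## 2. Results for unknown plants

Consider the system

$$D(q)\ddot q+c(q,\dot q)=f(q,\dot q,d)+Cw, \tag{2.1}$$

$$\dot w=Aw+Bu+g(q,\dot q,d). \tag{2.2}$$

Here $q\in\mathbb R^n$ is the link position, $w\in\mathbb R^l$ is the actuator state, $u\in\mathbb R^n$ is the control input and $d$ is a disturbance vector. The Coriolis and centrifugal term is

$$c(q,v)=\sum_{j=1}^n v_j\frac{\partial D}{\partial q_j}(q)\,v-\frac12\nabla_q\big(v^\top D(q)v\big). \tag{2.3}$$

Given a reference $q_d\in W^{2,\infty}$, the only measurement is $e=q-q_d$.

**Assumption (A):** *The matrix $D(q)$ is symmetric, positive definite and of class $C^2$. The maps $f,g$ are locally Lipschitz. For every compact set of values of $(q,d)$ there is $\gamma>0$ such that, on this set,*

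$$|f(q,v,d)|+|g(q,v,d)|\le\gamma(1+|v|)\quad\text{for all }v\in\mathbb R^n. \tag{2.4}$$

**Assumption (B):** *There is an integer $m\ge1$ such that $CA^jB=0$ for $0\le j\le m-2$ and $K:=CA^{m-1}B=\operatorname{diag}(k_1,\dots,k_n)$ has positive diagonal entries. Moreover,*

$$\det\begin{bmatrix}\lambda I-A&-B\\ C&0\end{bmatrix}\ne0\quad\text{whenever }\operatorname{Re}\lambda\ge0. \tag{2.5}$$

**Remark:** The controller needs only $n$ and $m$. No growth restriction with respect to $q$ is imposed, no friction is required, and $A$ may be unstable. Flexible joints correspond to $m=2$ (Example 1).

### 2.1. The feedback law

Choose $\beta,r,\Gamma>0$, $\varepsilon\ge0$, $z_0\in\mathbb R$ and a feedforward input $u_d\in L^\infty$, which may be zero. The controller states are $\psi,z\in\mathbb R$ and $\xi,y_1,\dots,y_m\in\mathbb R^n$. Define

$$\rho=\exp(z),\qquad \eta=\frac e\psi,\qquad \zeta=\rho(e-\xi),\qquad N=|\varphi(\zeta)|^2+\eta\cdot\varphi(\eta). \tag{2.6}$$

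The update law, the funnel and the velocity filter are

$$\dot z=\Gamma\,(N-\varepsilon^2)^+, \tag{2.7}$$

$$\dot\psi=-\beta(\psi-r),\qquad \dot\xi=\varphi(\zeta)-2\beta e+\dot z\,(e-\xi). \tag{2.8}$$

With $p_i=5^i$, set for $i=1,\dots,m$

$$\alpha_0=-\rho\,\varphi(\zeta)-\frac{\varphi(\eta)}\psi,\qquad s_i=y_i-\alpha_{i-1},\qquad \alpha_i=-\rho^{p_i}\varphi(s_i), \tag{2.9}$$

$$\dot y_i=-y_i+y_{i+1},\qquad y_{m+1}:=\alpha_m,\qquad u=u_d+\alpha_m. \tag{2.10}$$

The controller is started from the first measurement:

$$\psi(0)=r+|e(0)|_\infty,\quad z(0)=z_0,\quad \xi(0)=e(0),\quad y_1(0)=\alpha_0(0),\quad y_i(0)=0\ \ (2\le i\le m). \tag{2.11}$$

Then $\zeta(0)=s_1(0)=\dots=s_m(0)=0$. We write $\rho_0=\exp(z_0)$.

### 2.2. Results

**Theorem 1 (Global tracking without a model):** *Suppose that Assumptions (A) and (B) hold. For every choice of the controller parameters, every $q_d\in W^{2,\infty}$, all $d,u_d\in L^\infty$ and every initial state $(q(0),\dot q(0),w(0))$, the closed-loop system (2.1), (2.2), (2.6)–(2.11) has a unique solution on $\mathbb R_+$, and*

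$$|e(t)|_\infty<r+|e(0)|_\infty\exp(-\beta t)\quad\text{for all }t\ge0. \tag{2.12}$$

*(i) If $\varepsilon=0$, then $\dot q$ and $Cw$ are bounded, and $e(t)\to0$, $\dot e(t)\to0$ as $t\to+\infty$.*

*(ii) If $\varepsilon>0$, then the gain $\rho$ is bounded.*

*(iii) Let $Q$ be a compact set that contains every point $q$ with $|q-q_d(t)|_\infty\le2r$ for some $t\ge0$. There is $\delta>0$, depending only on $A,B,C$ and on bounds for $D$, $D^{-1}$ and $\nabla D$ on $Q$, such that if*

$$0<\varepsilon<\delta\rho_0, \tag{2.13}$$

*then $u$ and all states of the plant and the controller are bounded, and $\limsup_{t\to+\infty}|e(t)|\le\varepsilon r$.*

**Remark: (a)** For revolute joints, $D$, $D^{-1}$ and $\nabla D$ are globally bounded, so $\delta$ depends only on the robot. Example 2 shows that (2.13) cannot be omitted.

**(b)** No controller can achieve (i) with bounded state and input for all bounded $d$. Take $q_d=0$ and $f=d$. Boundedness makes $D\ddot q-d$ uniformly continuous, and $\dot q\to0$ makes the averages of $D\ddot q$ over intervals of fixed length tend to zero. Comparing two short adjacent intervals gives a contradiction when $d$ is a square wave.

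**(c)** The result is global in the state of the plant. The controller must be initialized by (2.11), which uses no unmeasured quantity. We do not claim uniform global asymptotic stability on the joint state space, in the sense of [15].

### 2.3. The role of the update law

Let $\sigma=\dot e+2\beta e$. After a change of variables, the size $R$ of the unmeasured actuator error obeys $\dot R\le-\mu R+M(1+|\sigma|^2)$ with unknown constants $\mu,M>0$. For large $\rho$, an energy function $V$ obeys an inequality of DADS type:

$$\dot V\le-\mu V+M+\frac{MR^2}{\rho}.$$

In the terminology of [11], $|\sigma|^2$ is the "debt" of the unmeasured subsystem. It is not available for feedback. However, we show that the integral of $N$ accounts for it, in the sense that

$$R\le M(1+z-z_0).$$

Since $\rho=\exp(z)$, the ratio $R^2/\rho$ stays bounded. This is why (2.7) omits the factor $\exp(-z)$ used in [11].

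## 3. Results for exact tracking

We call $u_d\in L^\infty$ an *exact feedforward input* if there is a bounded, locally absolutely continuous function $w_d$ such that, almost everywhere,

$$D(q_d)\ddot q_d+c(q_d,\dot q_d)=f(q_d,\dot q_d,d)+Cw_d,\qquad \dot w_d=Aw_d+Bu_d+g(q_d,\dot q_d,d). \tag{3.1}$$

**Theorem 2 (Global asymptotic tracking with bounded signals):** *In the setting of Theorem 1, let $\varepsilon=0$ and let $u_d$ be an exact feedforward input. Then, for all $\beta,r,\Gamma>0$, all $z_0\in\mathbb R$ and every initial state of the plant, the input and all states of the plant and the controller are bounded, and*

$$\lim_{t\to+\infty}\big(|e(t)|+|\dot e(t)|+|w(t)-w_d(t)|+|u(t)-u_d(t)|\big)=0. \tag{3.2}$$

The model enters only through $u_d$, and there is no condition on the gains. For constant references, an integrator replaces the feedforward input.

**Corollary 1 (Global set-point regulation without a model):** *Suppose that Assumptions (A) and (B) hold and that $q_d$ and $d$ are constant. Let $\dot u=\alpha_{m+1}$, where $\alpha_{m+1}$ is generated by (2.6)–(2.11) with $m+1$ in place of $m$, $\varepsilon=0$ and zero feedforward. Then, for every initial state of the plant and the integrator, all signals are bounded, $q(t)\to q_d$ and $\dot q(t)\to0$.*

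## 4. Examples

**Example 1:** Consider the flexible-joint model of [24] with viscous terms and disturbances:

$$\begin{aligned}D(q)\ddot q+c(q,\dot q)+F_1\dot q+\nabla U(q)&=K_s(\theta-q)+d_1,\\ J\ddot\theta+F_2\dot\theta+K_s(\theta-q)&=u+d_2.\end{aligned} \tag{4.1}$$

The vector $\theta$ contains the motor positions. The maps $D,U$ are smooth, $J,K_s$ are positive diagonal matrices, and $F_1,F_2$ are constant matrices, possibly zero. Set $w=(\theta,\dot\theta)$ and $Cw=K_s\theta$. Then

$$f=d_1-F_1\dot q-\nabla U(q)-K_sq,\qquad g=\big(0,\ J^{-1}(K_sq+d_2)\big),$$

so Assumption (A) holds. We have $m=2$ and $K=K_sJ^{-1}$, and the determinant in (2.5) is the constant $\det K$. Thus Theorem 1 and Corollary 1 apply.

If $d_1=d_2=0$ and $q_d\in W^{4,\infty}$, an exact feedforward input is $u_d=J\ddot\theta_d+F_2\dot\theta_d+K_s(\theta_d-q_d)$, where

$$\theta_d=q_d+K_s^{-1}\big(D(q_d)\ddot q_d+c(q_d,\dot q_d)+F_1\dot q_d+\nabla U(q_d)\big).$$

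Theorem 2 then gives global asymptotic tracking of the full state from $q$ alone. Unmeasured DC motor currents can be included by taking $m=3$. ◁

**Example 2:** Fix any controller parameters with $\varepsilon>0$, and let $n=m=2$ and $q_d=u_d=0$. We construct a plant of the form (4.1) with unbounded velocity. For $r_0>0$ take $J=K_s=I$, $U=0$, $F_1=F_2=0$ and

$$D(q)=\big(1+\exp(2-2|q|^2/r_0^2)\big)I.$$

Let $q(t)=r_0(\cos(t^2/2),\sin(t^2/2))$, and let $q^\perp$ be its rotation by $\pi/2$. Along this curve $D=2I$, $\ddot q=q^\perp-t^2q$ and $c=2t^2q$. Hence $D\ddot q+c=2q^\perp$.

Feed $e=q$ into the controller, with $z$ frozen at $z_0$. For $e=0$, the point $(\psi,\xi,y_1,y_2)=(r,0,0,0)$ is an equilibrium. Its linearization has the Hurwitz characteristic polynomial

$$(\lambda+\beta)(\lambda+\rho_0)^2\big((\lambda+1)^2+\rho_0^{25}(\lambda+1)+\rho_0^{30}\big)^2 .$$

The equilibrium is therefore locally input-to-state stable [14]. For small $r_0$ we get $u=O(r_0)$ and $N<\varepsilon^2$ for all $t$, so (2.7) indeed keeps $z=z_0$.

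Now choose $d_1=2q^\perp+q$ and $d_2=-q-u$. These disturbances are of order $r_0$, and $(q,\theta)=(q(t),0)$ solves the closed-loop system. Yet $|\dot q(t)|=r_0t\to+\infty$. The motion follows a closed geodesic that is too small to activate the update law. The same construction defeats every causal controller whose response to this error signal is bounded. ◁

## 5. Proofs of Main Results

The closed loop is a Carathéodory system. It is locally Lipschitz in the state on the region where $\psi>0$ and $\eta,\zeta,s_1,\dots,s_m\in(-1,1)^n$. Hence it has a unique maximal solution on some interval $[0,T)$. If $T<+\infty$, the solution leaves every compact subset of this region.

Since $\psi(t)=r+|e(0)|_\infty\exp(-\beta t)$, estimate (2.12) holds on $[0,T)$ and $q$ stays in a compact set. The gain $\rho\ge\rho_0$ is non-decreasing.

The letters $M$ and $\mu$ denote positive constants that may change from line to line. They may depend on the solution but not on $t$. Differential relations hold almost everywhere.

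The first lemma is a version of the filtered transformation in [10, 17].

**Lemma 1:** *Let $B_1=(A+I)^mBK^{-1}$, $A_1=A-B_1C$, $\tilde g=g+Bu_d$ and*

$$x=w-\sum_{i=1}^m(A+I)^{m-i}By_i.$$

*Then $A_1$ is Hurwitz, $Cw=Cx+Ky_1$, and*

$$\dot x=Ax+B_1Ky_1+\tilde g=A_1x+B_1Cw+\tilde g. \tag{5.1}$$

**Proof:** By Assumption (B), $C(A+I)^jB$ is zero for $j\le m-2$ and equals $K$ for $j=m-1$. This gives the formula for $Cw$. Differentiating $x$ with (2.2) and (2.10) produces a telescoping sum, which gives (5.1).

Let $G(\lambda)=C(\lambda I-A)^{-1}B$. The identity

$$(\lambda+1)^mI-(A+I)^m=(\lambda I-A)\sum_{j=0}^{m-1}(\lambda+1)^{m-1-j}(A+I)^j$$

yields $I+C(\lambda I-A)^{-1}B_1=(\lambda+1)^mG(\lambda)K^{-1}$. Therefore

$$\det(\lambda I-A_1)=(\lambda+1)^{mn}\det(\lambda I-A)\det G(\lambda)/\det K .$$

The product $\det(\lambda I-A)\det G(\lambda)$ is the determinant in (2.5). ◁

We fix $\Pi=\Pi^\top>0$ with $\Pi A_1+A_1^\top\Pi=-I$, and derive the error equations. Put $v=\dot q$, $v_r=\dot q_d-2\beta e$ and $\sigma=v-v_r$. Put also

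$$h_0=f-c-D\dot v_r,\qquad h=h_0+Ks_1 .$$

Then

$$D\dot\sigma=Cw+h_0=K\alpha_0+Cx+h, \tag{5.2}$$

$$\dot\zeta=\rho\big(\sigma-\varphi(\zeta)\big),\qquad \dot\eta=\frac\sigma\psi-a\eta,\qquad a:=2\beta+\frac{\dot\psi}\psi\in[\beta,2\beta]. \tag{5.3}$$

The function $v_r$ is bounded, and $|\dot v_r|+|f|+|\tilde g|\le M(1+|\sigma|)$. Also $|c|\le M|v|^2$ and $|\dot D|\le M|v|$. By (2.3) we have $v\cdot c=\frac12v^\top\dot Dv$, so

$$-\sigma\cdot c+\tfrac12\sigma^\top\dot D\sigma=v_r\cdot c-v_r^\top\dot Dv+\tfrac12v_r^\top\dot Dv_r .$$

Consequently,

$$|h_0|+|h|\le M(1+|\sigma|^2),\qquad \sigma\cdot h+\tfrac12\sigma^\top\dot D\sigma\le M(1+|\sigma|^2). \tag{5.4}$$

Let $k=\min_jk_j$, $N_1=|\varphi(\zeta)|^2$ and $N_2=\eta\cdot\varphi(\eta)$, so that $N=N_1+N_2$. Define $P(\zeta)=-\frac12\sum_jk_j\ln(1-\zeta_j^2)$, whose gradient is $K\varphi(\zeta)$, and

$$E=\tfrac12\sigma^\top D\sigma+P(\zeta),\qquad H=E+P(\eta),\qquad X=-\zeta\cdot\sigma .$$

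The inequalities $s\le-\ln(1-s)\le s/(1-s)$ on $[0,1)$ give

$$\mu\big(|\sigma|^2+|\zeta|^2+|\eta|^2\big)\le H\le M\big(|\sigma|^2+N\big). \tag{5.5}$$

In the same way, $\mu(|\sigma|^2+|\zeta|^2)\le E\le M(|\sigma|^2+N_1)$. If $H$ is bounded, then $\zeta$ and $\eta$ stay in a compact subset of $(-1,1)^n$.

From (2.9), (5.2) and (5.3) we obtain

$$\dot E\le\sigma\cdot(Cx+h)+\tfrac12\sigma^\top\dot D\sigma-k\rho N_1-\sigma\cdot K\varphi(\eta)/\psi, \tag{5.6}$$

$$\dot H\le\sigma\cdot(Cx+h)+\tfrac12\sigma^\top\dot D\sigma-k\rho N_1-k\beta N_2. \tag{5.7}$$

Moreover, $\dot X=-\rho|\sigma|^2+\rho\,\sigma\cdot\varphi(\zeta)-\zeta\cdot\dot\sigma$. Using $|\zeta|\le|\varphi(\zeta)|$, we find a constant $M_0$ with

$$\dot X\le-\frac\rho2|\sigma|^2+M_0\rho N_1+M_0|\zeta||\varphi(\eta)|+|\zeta|\,\big|D^{-1}(Cx+h)\big|. \tag{5.8}$$

Fix $\kappa>0$ so small that $\kappa|X|\le E/2$, $\kappa M_0\le k/4$ and $\kappa M_0\sqrt n\le k\beta/4$. Set

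$$V=H+\kappa X,\qquad\text{so that}\qquad H/2\le V\le3H/2 .$$

The next two lemmas treat the cases of an unbounded and a bounded gain.

**Lemma 2:** *Suppose that $\rho(t)\to+\infty$ as $t\to T^-$. Then $T=+\infty$ and $\varepsilon=0$. The functions $H,x,\alpha_0$ are bounded, and $\sigma,\zeta,\eta$ tend to zero.*

**Proof:** The proof has three parts.

*Part I: The actuator error grows at most linearly in $z$.* Let $\tilde x=x-B_1D\sigma$. By (5.1) and (5.2),

$$\dot{\tilde x}-A_1\tilde x=A_1B_1D\sigma+\tilde g-B_1\dot D\sigma-B_1h_0 .$$

The right-hand side is bounded by $M(1+|\sigma|^2)$. Hence $R=(1+\tilde x^\top\Pi\tilde x)^{1/2}$ satisfies, for some constants $\mu_1,M_1>0$,

$$\dot R\le-\mu_1R+M_1(1+|\sigma|^2). \tag{5.9}$$

Since $|x|\le M(R+|\sigma|)$, inequalities (1.1), (5.4), (5.7) and (5.8) give

$$\dot H\le M(1+|\sigma|^2)+M|\sigma|R-k\rho N_1-k\beta N_2, \tag{5.10}$$

$$\dot X\le-\frac\rho2|\sigma|^2+M_0\rho N_1+M_0\sqrt n\,N_2+M(1+|\sigma|^2)+M|\zeta|R. \tag{5.11}$$

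Let $S=\sqrt{1+H}$. Then $|\sigma|\le MS$, and (5.10) implies $\dot S\le M(1+|\sigma|+R)$. Since $\zeta$ is bounded, we can choose $\kappa_0$ with $|X|\le\kappa_0S$. Define

$$Y=\frac{\kappa_0S+X}\rho+\frac R{4M_1}.$$

The first numerator is non-negative and $\rho$ is non-decreasing. So (5.9) and (5.11) yield

$$\dot Y\le-\Big(\frac14-\frac M\rho\Big)|\sigma|^2-\Big(\frac{\mu_1}{4M_1}-\frac M\rho\Big)R+M(1+N).$$

By (5.5), $Y\le M(1+|\sigma|^2+N+R)$. By (2.7), $N\le\varepsilon^2+\dot z/\Gamma$. Thus, once $\rho$ is large enough,

$$\dot Y\le-\mu Y+M+M\dot z .$$

Integration gives $R\le4M_1Y\le M(1+z-z_0)$. In particular, $R^2/\rho$ is bounded on $[0,T)$.

*Part II: Boundedness.* By Young's inequality,

$$M(|\sigma|+|\zeta|)R\le\frac{\kappa\rho}8|\sigma|^2+\frac{k\rho}4N_1+M'\frac{R^2}\rho$$

for a suitable $M'$. Add (5.10) to $\kappa$ times (5.11) and use Part I. Once $\rho$ is large enough, we get

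$$\dot V\le M-\mu\big(|\sigma|^2+N\big). \tag{5.12}$$

Together with (5.5), this shows that $V$, and hence $H$, is bounded. If $T$ were finite, (5.12) would give $\int_0^TN\,dt<+\infty$, and $z$ would be bounded. So $T=+\infty$. By (5.9), $R$ is bounded, and so are $x$, $h$, $\dot D$, $\varphi(\eta)$ and $\dot z$.

*Part III: Convergence.* Let $W=E+\kappa X$, so that $E/2\le W\le3E/2$. By (5.6), (5.8) and Part II,

$$\dot W\le-\mu\rho\big(|\sigma|^2+N_1\big)+M\big(|\sigma|+|\zeta|\big)\le-\mu\rho W+\frac M\rho .$$

The function $Z=\rho^2W$ satisfies $\dot Z\le(2\dot z-\mu\rho)Z+M\rho$. Since $\dot z$ is bounded and $\rho\to+\infty$, $Z$ is bounded. Therefore $\rho\sigma$ and $\rho\zeta$ are bounded, and so is $\alpha_0$.

It follows that $\sigma,\zeta\to0$, then $\eta\to0$ by (5.3), and finally $N\to0$. If $\varepsilon>0$, then $\dot z=0$ for large $t$, which contradicts $\rho\to+\infty$. ◁

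**Lemma 3:** *Let $Q$ be as in Theorem 1. There is $\delta>0$, with the dependence stated there, for which the following holds. If $\rho$ is bounded on $[0,T)$, and either $T<+\infty$ or $0\le\varepsilon<\delta\rho_0$, then $H$ and $x$ are bounded on $[0,T)$.*

**Proof:** Since $z$ is bounded,

$$\int_0^T(N-\varepsilon^2)^+dt<+\infty. \tag{5.13}$$

By (1.1) and (2.9), $|\alpha_0|+|y_1|\le M(1+N)$. Define $\Xi=(1+H+|x|^2)^{1/2}$. The first equality in (5.1), together with (5.4) and (5.7), gives

$$\dot\Xi\le M(1+N)\,\Xi. \tag{5.14}$$

If $T<+\infty$, the claim follows from (5.13) and (5.14).

Let $T=+\infty$. For large $t$ we have $q(t)\in Q$. In the rest of the proof, $\Lambda,\Lambda_1,\Lambda_2$ denote constants that depend only on $A,B,C$ and on the bounds for $D,D^{-1},\nabla D$ on $Q$. The only quadratic term in $h$ is $c$. Hence, for large $t$,

$$|D^{-1}h|\le\Lambda_1|\sigma|^2+M. \tag{5.15}$$

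We require $\delta\le1/(4\Lambda_1)$. A second restriction on $\delta$ appears in Part III. Fix $\ell>0$ with $|\exp(A_1\ell)|\le1/4$.

Suppose that $\Xi$ is unbounded. By (5.13) and (5.14), $\Xi(t')\le M\Xi(t)$ whenever $t\le t'\le t+\ell$. Hence the sequence $\Xi(i\ell)$ is unbounded. Its record values provide times $t_j\to+\infty$ with

$$b:=\Xi(t_j)\to+\infty,\qquad \Xi(t_j+\ell)\ge b. \tag{5.16}$$

Below, all integrals are over $\mathcal I=[t_j,t_j+\ell]$, and $o(\cdot)$ refers to $j\to\infty$. On $\mathcal I$ we have $\Xi\le Mb$. Also $\int N\le M$ and $\int(N-\varepsilon^2)^+=o(1)$.

*Part I: The energy is small.* By (5.8) and (5.15),

$$\frac{\rho_0}2|\sigma|^2\le-\dot X+M(1+N+|x|)+\Lambda_1|\zeta||\sigma|^2 .$$

Where $|\zeta|\le\delta\rho_0$, the last term is at most $\rho_0|\sigma|^2/4$. On the rest of $\mathcal I$ we have $N>\delta^2\rho_0^2>\varepsilon^2$. That set has measure $o(1)$, and the last term is at most $Mb^2$ on it. Since $|X|\le Mb$, integration gives

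$$\int|\sigma|^2=o(b^2).$$

By (5.5), $\int H=o(b^2)$. Moreover $\dot H\le Mb^2$ on $\mathcal I$, so $H(t_j+\ell)\le\nu^{-1}\int H+M\nu b^2$ for every $\nu\in(0,\ell)$. It follows that

$$H(t_j+\ell)=o(b^2). \tag{5.17}$$

We also obtain $\int(|\tilde g|+|y_1|)=o(b)$. The first equality in (5.1) then shows that, for large $j$,

$$|x|\le2\exp(|A|\ell)\,b\quad\text{on }\mathcal I. \tag{5.18}$$

*Part II: The saturated velocity.* On $\mathcal I$ define

$$\chi=\frac b{b+|\sigma|^2},\qquad \omega=\chi\sigma,\qquad \Omega=\chi|\sigma|^2=b(1-\chi).$$

Then $|\omega|\le\sqrt b$ and $\Omega=\sigma\cdot\omega=|\sigma||\omega|\le b$. The Jacobian $\mathcal J$ of the map $\sigma\mapsto\omega$ is symmetric, and its eigenvalues belong to $\{\chi,\ \chi(2\chi-1)\}$. Therefore $|\mathcal J|\le\chi$ and $|\mathcal J-I|\le3\Omega/b$. By (5.2),

$$\dot\omega-D^{-1}Cx=(\mathcal J-I)D^{-1}Cx+\mathcal JD^{-1}(K\alpha_0+h).$$

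Using (5.15) and (5.18), we get

$$|\dot\omega-D^{-1}Cx|\le\Lambda\Omega+M(1+N),\qquad |\dot\omega|\le\Lambda b+M(1+N). \tag{5.19}$$

Now integrate the identity

$$\frac d{dt}(\zeta\cdot\omega)=\rho\,\Omega-\rho\,\varphi(\zeta)\cdot\omega+\zeta\cdot\dot\omega .$$

The boundary terms and the integral of $\rho\,\varphi(\zeta)\cdot\omega$ are $O(\sqrt b)$. Also $\int|\zeta|\le\int\sqrt N\le\ell\varepsilon+o(1)$. Thus

$$\int\Omega\le\Lambda\,\frac\varepsilon{\rho_0}\,b+o(b). \tag{5.20}$$

*Part III: The actuator state contracts.* Let $\hat x=x-B_1D\omega$. Then $\hat x-x=O(\sqrt b)$ on $\mathcal I$, and (5.1) gives

$$\dot{\hat x}-A_1\hat x=A_1B_1D\omega-B_1\dot D\omega-B_1D\big(\dot\omega-D^{-1}Cx\big)+B_1Ky_1+\tilde g .$$

Here $|\dot D\omega|\le\Lambda|v||\omega|\le\Lambda\Omega+M\sqrt b$. By (5.19), the $L^1(\mathcal I)$ norm of the right-hand side is at most $\Lambda\int\Omega+o(b)$. Variation of constants and (5.20) give

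$$|x(t_j+\ell)|\le\frac b4+\Lambda_2\frac\varepsilon{\rho_0}\,b+o(b),$$

where $\Lambda_2$ does not depend on $\delta$. Take $\delta=1/(4\max(\Lambda_1,\Lambda_2))$. With (5.17) we obtain $\Xi(t_j+\ell)\le b/2+o(b)$, which contradicts (5.16). ◁

The last lemma concerns the input filter. It does not require a bounded gain.

**Lemma 4:** *Suppose that $H$ is bounded on $[0,T)$. Let $\Sigma=|\sigma|+|\zeta|+|\eta|+\sum_{i=1}^m|s_i|$ and $p_0=1$. Then $\varphi(s_1),\dots,\varphi(s_m)$ are bounded, and*

$$|\alpha_i|+|\dot\alpha_i|\le M\rho^{2p_i}\Sigma\qquad(0\le i\le m), \tag{5.21}$$

$$|\dot s_i+\rho^{p_i}\varphi(s_i)|\le M\rho^{2p_{i-1}}\Sigma\qquad(1\le i\le m). \tag{5.22}$$

**Proof:** The functions $\Sigma$ and $\dot z$ are bounded, and $\zeta,\eta$ stay in a compact subset of $(-1,1)^n$. So (5.21) for $i=0$ follows from (2.9) and (5.3).

Assume (5.21) for $i-1$. With $s_{m+1}=0$, equations (2.9) and (2.10) give

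$$\dot s_i=-\rho^{p_i}\varphi(s_i)-s_i+s_{i+1}-\alpha_{i-1}-\dot\alpha_{i-1},$$

which proves (5.22). Since $2p_{i-1}\le p_i$, the right-hand side of (5.22) is at most $M'\rho^{p_i}$ for some constant $M'$. Hence a component of $s_i$ moves toward zero whenever the corresponding component of $\varphi(s_i)$ exceeds $M'$ in absolute value. As $s_i(0)=0$, we get $|\varphi(s_i)|_\infty\le M'$.

Therefore $|\varphi(s_i)|\le M|s_i|$ and $|\dot s_i|\le M\rho^{p_i}\Sigma$. Differentiating $\alpha_i=-\rho^{p_i}\varphi(s_i)$ gives (5.21) for $i$. ◁

We will use Barbălat's lemma [14] in the following form. If a locally absolutely continuous function has a finite limit, and its derivative is the sum of a uniformly continuous function and a function that tends to zero, then the uniformly continuous part tends to zero. This follows by averaging over short intervals.

**Proof of Theorem 1:** Suppose first that $\rho$ is unbounded on $[0,T)$. By Lemma 2, $T=+\infty$ and $\varepsilon=0$. The velocity $\dot q=\sigma+v_r$ and the force $Cw=Cx+K(\alpha_0+s_1)$ are bounded. Moreover, $e=\psi\eta$ and $\dot e=\sigma-2\beta e$ tend to zero. This proves (ii), and it proves the whole theorem in this case.

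Suppose next that $\rho$ is bounded. If $T<+\infty$ or $\varepsilon<\delta\rho_0$, Lemmas 3 and 4 show that $H$, $x$ and all $\varphi(s_i)$, $\alpha_i$, $\dot\alpha_i$ are bounded. Hence $y_i=s_i+\alpha_{i-1}$, $w$, $\dot q$, $\xi=e-\zeta/\rho$ and $u$ are bounded. The solution then stays in a compact subset of the region of definition, which excludes $T<+\infty$.

Now let $\varepsilon<\delta\rho_0$, which includes the case $\varepsilon=0$. By (5.3), $\dot N$ is bounded. So (5.13) and Barbălat's lemma give

$$\limsup_{t\to+\infty}N(t)\le\varepsilon^2 .$$

Since $|\eta|^2\le N$ and $\psi\to r$, we obtain (iii). If $\varepsilon=0$, then $e\to0$ and $\ddot e$ is bounded, so $\dot e\to0$. This completes (i). ◁

**Proof of Theorem 2:** The preceding proof shows that $H$ and $x$ are bounded and that $\sigma,\zeta,\eta\to0$, whether or not $\rho$ is bounded. Define

$$\bar x=x-w_d,\qquad \bar h=h_0+Cw_d,\qquad \bar g=g(q,\dot q,d)-g(q_d,\dot q_d,d).$$

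By (3.1), both $\bar h$ and $\bar g$ vanish when $e=\dot e=0$. The local Lipschitz property gives $|\bar h|+|\bar g|\le M(|\sigma|+|\eta|)$. Equations (3.1), (5.1) and (5.2) give

$$D\dot\sigma=Ky_1+C\bar x+\bar h,\qquad \dot{\bar x}=A_1\bar x+B_1(Ky_1+C\bar x)+\bar g. \tag{5.23}$$

Hence $\check x=\bar x-B_1D\sigma$ satisfies

$$|\dot{\check x}-A_1\check x|\le M(|\sigma|+|\eta|). \tag{5.24}$$

In particular, $\check x\to0$ and $\bar x\to0$.

*Part I: The gain is bounded.* Suppose that $\rho\to+\infty$, and let $\bar\Sigma=\Sigma+|\check x|$. We have $Cx+h=C\bar x+\bar h+Ks_1$, so $|Cx+h|\le M\bar\Sigma$. Also $|\varphi(\eta)|\le M|\eta|$, and $\dot D$ is bounded. Thus (5.7), (5.8) and Young's inequality give

$$\dot V\le-\mu\rho\big(|\sigma|^2+|\zeta|^2\big)-\mu|\eta|^2+\frac M\rho\bar\Sigma^2 .$$

From (5.24),

$$\frac d{dt}\big(\check x^\top\Pi\check x\big)\le-\frac12|\check x|^2+M\big(|\sigma|^2+|\eta|^2\big).$$

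From (1.1), (5.22) and $4p_{i-1}-p_i\le-1$,

$$\frac d{dt}|s_i|^2\le-\rho^{p_i}|s_i|^2+M\rho^{4p_{i-1}-p_i}\Sigma^2\le-\rho^{p_i}|s_i|^2+\frac M\rho\bar\Sigma^2 .$$

For sufficiently small $\kappa_1>0$, the function

$$\mathcal W=V+\kappa_1\check x^\top\Pi\check x+\sum_{i=1}^m|s_i|^2$$

therefore satisfies $\dot{\mathcal W}\le-(\mu-M/\rho)\bar\Sigma^2$. Since $H$ is bounded, $\mathcal W$ is bounded above and below by positive multiples of $\bar\Sigma^2$. So $\bar\Sigma$ decays exponentially. Then $N\le M\bar\Sigma^2$ is integrable and $z$ is bounded, a contradiction.

*Part II: Convergence.* Since $\rho$ is bounded, the proof of Theorem 1 shows that all signals are bounded and that $y_1,\dots,y_{m+1}$ have bounded derivatives. By (5.23), $\dot\sigma$ is the sum of the uniformly continuous function $D^{-1}Ky_1$ and a function that tends to zero. Since $\sigma\to0$, Barbălat's lemma gives $y_1\to0$.

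Applying the lemma successively to $\dot y_i=-y_i+y_{i+1}$ gives $y_2,\dots,y_{m+1}\to0$. Thus $u-u_d=y_{m+1}\to0$ and

$$w-w_d=\bar x+\sum_{i=1}^m(A+I)^{m-i}By_i\to0 .$$

This proves (3.2). ◁

**Proof of Corollary 1:** Regard $(w,u)$ as the state of an actuator with input $\dot u$. This actuator has relative degree $m+1$ and the same matrix $K$. Up to sign, it has the same determinant (2.5). So Assumptions (A) and (B) hold for it.

By (2.5) at $\lambda=0$, there are constant vectors $w^*,u^*$ with

$$Aw^*+Bu^*=-g(q_d,0,d),\qquad Cw^*=-f(q_d,0,d).$$

Hence zero is an exact feedforward input for the extended system, and Theorem 2 applies. ◁

## 6. Concluding Remarks

Link positions suffice for global tracking of flexible-joint robots. The DADS update law makes this possible because it produces a gain that outgrows the unmeasured actuator error.

Some questions remain. We have not obtained estimates for the unmeasured states that are uniform in the initial condition. For $\varepsilon=0$ and smooth disturbances, we have not shown that $u$ is bounded without an exact feedforward input. The exponents $p_i=5^i$ were chosen to shorten the proof of Theorem 2, and an implementation would need smaller ones. Measurement noise, input saturation and nonlinear elasticity are not treated.
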